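\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathbb X}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fpd}{fpd}

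\begin{document}
\title{Rigid Monoidal Structures on Derived Categories of Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rigid monoidal triangulated structures on the bounded derived category of every connected acyclic quiver in characteristic zero. This answers a question of Zhang and Zhou for structures with duals. We also prove a monoidal Bondal--Orlov theorem, with no hypothesis on the unit object or the Balmer spectrum.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The base field $\Bbbk$ is algebraically closed of characteristic zero, and categories and functors are $\Bbbk$-linear. A quiver $Q$ is always finite, connected and acyclic.

Zhang and Zhou \cite{ZZ} showed that the Frobenius--Perron dimensions of the monoidal triangulated structures on $D^b(\rep Q)$ detect the representation type of $Q$. They asked for a determination of all these structures \cite[Question 0.9(2)]{ZZ}, and raised the same problem for algebras derived equivalent to projective varieties. Without a further hypothesis one cannot expect a usable list: for the quiver with two vertices and $w$ arrows, every $w$-dimensional coalgebra gives a structure \cite[Proposition 7.7(e)]{ZZ}. The natural hypothesis is the existence of duals, which corresponds to passing from bialgebras to Hopf algebras. Under this hypothesis we solve the problem for all quivers.

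\begin{definition}\label{def}
A \emph{monoidal triangulated structure} on a triangulated category $\T$ is a monoidal structure with isomorphisms
$X[1]\otimes Y\cong (X\otimes Y)[1]\cong X\otimes Y[1]$,
natural in both variables, such that
\begin{enumerate}
\item[(a)] all $X\otimes-$ and $-\otimes Y$ are triangle functors, and
\item[(b)] the two isomorphisms $X[1]\otimes Y[1]\cong(X\otimes Y)[2]$ differ by $-1$.
\end{enumerate}
See \cite[Definition 1.1]{ZZ} and \cite{Su}. We call it a \emph{rigid structure} if every object has a left and a right dual. Two structures are \emph{equivalent} if some triangle equivalence can be made into a monoidal functor between them.
\end{definition}

We assume neither a braiding nor an enhancement. Let $\varphi$ be Euler's function.

\begin{theorem}\label{main}
The category $D^b(\rep Q)$ has a rigid structure if and only if $Q$ is Euclidean or of type $\A_n$, $\D_{2n}$, $\E_6$ or $\E_8$. Up to equivalence, the numbers of rigid structures are as follows.
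\[
\begin{array}{c|c|c|c|c|c|c|c}
\A_1&\A_2&\A_n\ (n\ge3)&\D_4&\D_{2n}\ (n\ge 3)&\E_6&\E_8&\text{Euclidean}\\ \hline
1&3&\varphi(n+1)&4&\varphi(4n-2)&4&8&1
\end{array}
\]
\end{theorem}

The next theorem identifies these structures. Let $\tau$ be the Auslander--Reiten translation, and let $h$ be the Coxeter number when $Q$ is Dynkin.

\begin{theorem}\label{desc}
Let $Q$ be one of the quivers listed in Theorem \ref{main}.
\begin{enumerate}
\item If $Q$ is Euclidean, the rigid structure is the derived tensor product of sheaves on the associated weighted projective line.
\item Let $Q$ be Dynkin with $h\ge4$, not of type $\D_4$. For every rigid structure, the quantum dimension $\zeta$ of $\tau\one$ (see Section \ref{sdim}) is a primitive $h$-th root of unity. It determines the structure, and every primitive $h$-th root of unity occurs.
\item In type $\D_4$ there are two structures as in part (2). The other two are the tensor product of bimodules over $\Bbbk\A_2$ and an external product of two structures of type $\A_2$ [Example \ref{exD4}].
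\end{enumerate}
\end{theorem}

\begin{corollary}\label{braid}
The following are equivalent:
\begin{enumerate}
\item[(a)] $D^b(\rep Q)$ has a symmetric rigid structure,
\item[(b)] $D^b(\rep Q)$ has a braided rigid structure,
\item[(c)] $Q$ is Euclidean or of type $\A_1$ or $\A_2$.
\end{enumerate}
\end{corollary}

The Euclidean case has a counterpart in all dimensions. It applies in particular to $\mathbb P^n$, whose derived category has several monoidal triangulated structures by \cite[Example 7.9]{ZZ}.

\begin{theorem}\label{BO}
Let $\X$ be a connected smooth projective variety of positive dimension with ample canonical or anticanonical bundle. Let $\boxtimes$ be a rigid structure on $D^b(\coh\X)$. Assume that $\X$ has Picard number one or that $\boxtimes$ is braided.
\begin{enumerate}
\item After a shift and a twist by a line bundle, the unit is $\OO_\X$, and the vector bundles form a monoidal subcategory on which $\boxtimes$ is the usual monoidal structure.
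\item If $\boxtimes$ comes from a $\Bbbk$-linear stable monoidal $\infty$-category, then it is equivalent to $\otimes^L_\X$.
\end{enumerate}
\end{theorem}

Some assumption is needed here, since convolution of kernels is a rigid structure on $D^b(\coh(\mathbb Y\times\mathbb Y))$ whose unit is supported on the diagonal.

These results are related to earlier work in several subjects.

{\it Derived reconstruction}. The papers \cite{ZZ,XZ,Yu} recover an abelian monoidal category from its monoidal derived category. They compare structures that are known to come from abelian ones, whereas we start from the triangulated category alone.

{\it Tensor triangulated geometry}. Toledo Castro \cite{To} proved a monoidal version of the theorem of Bondal and Orlov \cite{BO} for symmetric structures, under hypotheses on the unit and the Balmer spectrum. Ito \cite{It} notes that the classification of tensor structures on a given triangulated category is not well understood.

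{\it The quantum McKay correspondence}. The list $\A_n,\D_{2n},\E_6,\E_8$ is familiar from subfactors and from the quantum subgroups of $SU(2)$ of Ocneanu and Kirillov--Ostrik \cite{KO}. We use their existence theorem to construct examples, and Lemma \ref{PF} adapts a standard dimension argument from that subject. The type $\A$ examples are the stable categories of graded Taft algebras; see \cite{Kh}. Kirillov and Thind \cite{KT} describe the triangulated category $D^b(\rep Q)$ from Ocneanu's point of view.

{\it Auslander--Reiten theory}. The idea of tensoring the almost split sequence of the unit with other objects is due to Auslander--Carlson and Benson--Carlson \cite{AC,BC}. The resulting triangle of functors resembles the universal Auslander--Reiten triangle of Herschend and Minamoto; see \cite{Mi}. Our main difficulty is that it may split on some objects. We exclude this by a trace identity, except in type $\D_4$, where it does happen.

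Our proofs leave the following questions open.

\begin{question}
\begin{enumerate}
\item What is the classification for Dynkin quivers in positive characteristic?
\item Is every enhanced rigid structure on the derived category of a Fano variety $\X$ given by convolution, possibly twisted, for a presentation $\X=\mathbb Y\times_{\mathbb B}\mathbb Y$?
\end{enumerate}
\end{question}

Section 1 contains general lemmas. Sections 2 and 3 treat wild and tame quivers, and Section 4 proves Theorem \ref{BO}. Sections 5--7 treat Dynkin quivers. Examples are constructed in Section 8, and the remaining proofs are assembled in Section 9.

\section{Basic definitions and lemmas}

Our conventions on duals are those of \cite[Section 2.10]{EGNO}:
\[
\Hom(X^*\otimes Y,Z)\cong\Hom(Y,X\otimes Z),\qquad
\Hom(Y\otimes X,Z)\cong\Hom(Y,Z\otimes X^*).
\]
Put $\sigma X=X^{**}$. Duality is an anti-equivalence with $(X[1])^*\cong X^*[-1]$; we do not assume that it is exact. We freely transport a structure along a triangle autoequivalence.

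Let $\T$ be $D^b(\rep Q)$ or $D^b(\coh\X)$, with a rigid structure and Serre functor $S$. Put $\tau=S[-1]$ in the first case and $\tau=S[-\dim\X]$ in the second. Set $L=\tau\one$.

\begin{lemma}\label{serre}
\begin{enumerate}
\item The unit $\one$ is indecomposable.
\item There are natural isomorphisms $X\otimes\tau Y\cong\tau(\sigma X\otimes Y)$ and $\tau Y\otimes X\cong\tau(Y\otimes\sigma^{-1}X)$.
\item We have $-\otimes L\cong\tau\sigma$ and $L\otimes-\cong\tau\sigma^{-1}$. Hence $L$ is invertible, $L^j\cong\tau^j\one$, $(\tau X)^*\cong\tau^{-1}X^*$, and $\sigma$ is isomorphic to a triangle autoequivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial idempotent of $\one$ would split $\T$ as a product of triangulated categories. This proves (1). For (2), we have
\begin{align*}
\Hom(Z,X\otimes SY)&\cong\Hom(Y,X^*\otimes Z)^\vee\\
&\cong\Hom(\sigma X\otimes Y,Z)^\vee\cong\Hom(Z,S(\sigma X\otimes Y)),
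\end{align*}
and similarly on the other side. Part (3) follows by taking $Y=\one$.
\end{proof}

When $Q$ is not Dynkin, an indecomposable object is \emph{transjective} if it is a shift of a preprojective or preinjective module. Such objects form the shifts of one Auslander--Reiten component $\Z Q$. All other components have infinitely many $\tau$-orbits \cite{Ha}.

\begin{lemma}\label{finite}
If $Q$ is not Dynkin, there is $m\ge1$ such that $\sigma^mX\cong X$ for every transjective $X$.
\end{lemma}

\begin{proof}
Duality permutes the transjective components and reverses the shift, so $\sigma$ preserves each of them. Some power $\sigma^m$ fixes all their $\tau$-orbits, and therefore acts on them as a power $\tau^r$. Duality commutes with $\sigma$ and inverts $\tau$. Hence $r=-r$.
\end{proof}

\section{Wild quivers}

We use two standard facts about modules over a wild quiver; see \cite{Ke}.
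\begin{enumerate}
\item[(W1)] If $U\ne0$ has no preinjective summand, then $\tau^{-N}U$ is sincere for $N\gg0$, and its dimension tends to infinity.
\item[(W2)] If $R\ne0$ is regular, then $\Hom(R,\tau^NR)\ne0$ for $N\gg0$.
\end{enumerate}

\begin{theorem}\label{wild}
If $Q$ is wild, then $D^b(\rep Q)$ has no rigid structure.
\end{theorem}

\begin{proof}
Suppose there is one. Let $N$ be a large multiple of the integer $m$ of Lemma \ref{finite}. After applying a shift and a power of $\tau$, the unit is a regular or a projective module.

Case 1: $\one$ is regular. By (W2) there is a nonzero map of modules $f\colon\one\to L^N$. For a projective module $P$, the map $P\otimes f$ lies in $\Hom(P,\tau^NP)=0$. By naturality $f$ kills a projective cover of $\one$, a contradiction.

Case 2: $\one$ is projective. Choose a regular module $R$ and a nonzero map $\pi\colon\one\to R$. Since $\sigma^N$ fixes the transjective objects, $R_N=\sigma^NR$ is a regular module with the same dimension vector as $R$.

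We claim that $\Hom(\tau^NR_N,R)=0$. The image $I$ of a nonzero map is regular, and $R_N$ surjects onto $\tau^{-N}I$. The dimension vector of $I$ lies in a finite set independent of $N$, and it determines that of $\tau^{-N}I$. This contradicts (W1) and proves the claim.

Thus $R\otimes f=0$ for every $f\colon L^N\to\one$, and so $\pi f=0$. Hence $\Hom(L^N,-)$ is injective on the map $R\to\operatorname{cone}(\pi)$. Write $\operatorname{cone}(\pi)=C\oplus C'\oplus P[1]$ with $C$ regular, $C'$ preinjective and $P$ projective. For $N\gg0$ there are no nonzero maps from $L^N$ to $C'\oplus P[1]$. So $\Hom(\one,\tau^{-N}R)\to\Hom(\one,\tau^{-N}C)$ is injective. Its kernel is $\Hom(\one,\tau^{-N}U)$, where $U\ne0$ is the kernel of the surjection $R\to C$. This contradicts (W1).
\end{proof}

\section{Tame quivers}

In this section and the next, $\boxtimes$ is the given rigid structure and $\otimes$ is the derived tensor product of sheaves.

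Let $\X$ be a weighted projective line or a connected smooth projective variety, with function field $K$. The quotient of $D^b(\coh\X)$ by the complexes with torsion cohomology is $D^b(K\text{-mod})$. Consider the following condition.
\begin{enumerate}
\item[($*$)] The vector bundles contain $\one$ and are closed under $\boxtimes$, and the torsion complexes form a two-sided ideal.
\end{enumerate}
Under ($*$), the product descends to $K$-mod. The endomorphism ring of a unit is commutative, so $\one$ has rank one, and after a twist $\one=\OO$. Every object of $K$-mod is a sum of copies of the unit. Hence $v\otimes v'\mapsto v\boxtimes v'$ defines natural isomorphisms of generic fibres
\[
j\colon V_K\otimes_KV'_K\longrightarrow(V\boxtimes V')_K
\]
that are compatible with associativity.

\begin{lemma}\label{bundles}
Assume $(*)$ and $\one=\OO$. Let $H$ be a line bundle such that every bundle is a quotient of a sum of powers of $H$, and $-\boxtimes H^r\cong-\otimes H^r$ for all $r\in\Z$. Then $j$ extends to an isomorphism between the two monoidal structures on vector bundles.
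\end{lemma}

\begin{proof}
The generic fibre functor is faithful on bundles. So it suffices to extend each $j_{V,V'}$ to an isomorphism of bundles.

Every natural automorphism of the generic fibre functor is a scalar in $K$, because every vector in $V_K$ comes from a line subsheaf of $\OO$. Thus $j_{-,H^r}$ is a scalar multiple of the given isomorphism. Evaluating at $\OO$ shows that the scalar lies in $\Bbbk^\times$. This settles the case $V'=H^r$.

A general $V'$ has a presentation by sums of powers of $H$, and the kernels involved are bundles. Since $V\boxtimes-$ preserves short exact sequences of bundles, we conclude by taking cokernels.
\end{proof}

Now let $Q$ be Euclidean. Then $D^b(\rep Q)=D^b(\coh\X)$ for a domestic weighted projective line $\X$ \cite{GL}. The indecomposable bundles form a transjective component. The indecomposable torsion sheaves are uniserial quotients of line bundles. The functor $\tau$ is a twist of negative degree, and it cyclically permutes the simple sheaves at each point.

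\begin{proposition}\label{tame1}
After an autoequivalence, $\one=\OO$ and $\boxtimes$ restricts to the usual monoidal structure on vector bundles.
\end{proposition}

\begin{proof}
If $\one$ were torsion, then $L^N\cong\one$ for some positive multiple $N$ of $m$. This would give $\tau^NV\cong V$ for every bundle $V$. So we may assume that $\one$ is a bundle. Duality then preserves bundles. For bundles $V,V'$ we have
\[
\Hom(\tau^N\one,V\boxtimes V'[i])\cong\Hom(\tau^N\sigma^NV^*,V'[i]).
\]
By Lemma \ref{finite}, this vanishes for $i\ne0$ when $N\gg0$, and for $i\ne1$ when $N\ll0$. A torsion summand of $V\boxtimes V'$ would contribute in one fixed degree for all $N$ in a residue class. So there is none, and $V\boxtimes V'$ is a bundle in degree zero.

If $U$ is torsion, then $V\boxtimes U$ and $U\boxtimes V$ are $\tau$-periodic by Lemmas \ref{serre} and \ref{finite}, hence torsion. Since the bundles generate $\T$, condition ($*$) holds, and we may assume $\one=\OO$.

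The autoequivalence $\sigma\cong\tau^{-1}(-\boxtimes L)$ preserves $\coh\X$ and fixes $\OO$. By means of $j$, it acts trivially on $K$. By \cite{LM}, the autoequivalences of $\coh\X$ fixing $\OO$ are, up to isomorphism, the weight-preserving automorphisms of $\mathbb P^1$. So $\sigma\cong\mathrm{Id}$.

Finally, if a bundle $V$ maps onto a simple sheaf $U$, then $\Hom(\tau^N\OO,V)\to\Hom(\tau^N\OO,U)$ is onto for $N\gg0$, and its target is nonzero for infinitely many such $N$. So $V$ is generated by the $\tau^N\OO$. Apply Lemma \ref{bundles} with $H=\tau\OO$.
\end{proof}

Since there is no enhancement, passing from bundles to complexes needs an argument.

\begin{theorem}\label{tame}
If $Q$ is Euclidean, every rigid structure on $D^b(\coh\X)$ is equivalent to $\otimes$.
\end{theorem}

\begin{proof}
We extend the isomorphism $J\colon V\boxtimes V'\to V\otimes V'$ of Proposition \ref{tame1} to all pairs of indecomposable objects. It is enough to define $J$ on sheaves: by Definition \ref{def}(b), it then extends to shifts compatibly with the suspension in both variables. The \emph{defect} of a morphism of pairs $(f,g)$ is $J(f\boxtimes g)-(f\otimes g)J$. We call $(f,g)$ \emph{good} if its defect is zero.

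Step 1: flat pairs. Call a pair \emph{flat} if one entry is a shifted bundle. Resolving by bundles shows that $V\boxtimes-$ and $-\boxtimes V$ are exact functors on $\coh\X$. So $J$ extends to flat pairs by taking cokernels. The connecting map of a triangle of sheaves is determined by the other two maps. Hence all morphisms $(f,1)$ and $(1,g)$ between flat pairs are good. By right exactness, $J$ also extends to a natural isomorphism $H^0(-\boxtimes-)\cong H^0(-\otimes-)$ on all pairs of sheaves.

Step 2: torsion pairs. Let $U,U'$ be indecomposable torsion sheaves. Choose triangles
\[
V_1\to V_0\xrightarrow{a}U\xrightarrow{b}V_1[1],\qquad
V_1'\to V_0'\to U'\xrightarrow{b'}V_1'[1]
\]
with line bundles $V_i,V_i'$. If the supports differ, both products vanish. Otherwise suppose that $U$ is at least as long as $U'$; the other case is symmetric. Then $V_1\otimes U'\to V_0\otimes U'$ is zero. So, for both products, the triangle
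\begin{equation}\label{split}\tag{E3.3.1}
V_0\otimes U'\xrightarrow{a\otimes1}U\otimes U'\xrightarrow{b\otimes1}V_1[1]\otimes U'
\end{equation}
splits. There is a unique isomorphism $J_{U,U'}$ making $(a,1)$ and $(b,1)$ good. On $H^0$ it agrees with Step 1.

Step 3: naturality. Below, $V$ and $V'$ denote bundles.

(i) Consider $(f,1)$ or $(1,g)$, where $f\colon V\to U$ and $g\colon V'\to U'$. Its composite with $(b,1)$ is a composite of morphisms treated in Step 1. So its defect is killed by $b\otimes1$. The defect also vanishes on $H^0$, and therefore it is zero.

(ii) Consider $(1,g)$ with $g\colon U'\to V'[1]$. In the same way, its defect kills $a\otimes1$. So the defect is $\psi(b\otimes1)$ for some $\psi\colon(V_1\otimes U')[1]\to(U\otimes V')[1]$. As $(b,g)=(1,g)(b,1)$ is good, we get $(b\otimes1)\psi=0$. Thus $\psi[-1]$ factors through the bundle $V_0\otimes V'$. Its source is torsion, so $\psi=0$. In particular $(1,b')$ is good. The same argument, with $(f,b')=(f,1)(1,b')$ in place of $(b,g)$, shows that $(f,1)$ is good for $f\colon U\to V[1]$.

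(iii) Consider $(f,1)$ or $(1,g)$ between torsion pairs. In degree zero, (i) and (ii) show that the defect factors through a map from the third term of one triangle \eqref{split} to the first term of another. Such a map is zero for degree reasons. In degree one, $f$ factors through $b$ and $g$ through $b'$, so (i) and (ii) apply directly.

Step 4: associativity. The two associativity constraints now differ by $1+\xi$, where $\xi$ is a natural endomorphism of $-\otimes-\otimes-$ vanishing on bundles. Take an exact sequence of bundles $0\to V\to V^+\to V^{++}\to0$ with $V^+$ a sum of sufficiently positive twists of $V$. By naturality $\xi_{V[1],V',V''}$ factors through $(V^+\otimes V'\otimes V'')[1]$, so it is zero. This argument and its dual show that $\xi$ vanishes on all shifted bundles.

Suppose that $r+1$ entries are torsion, with the same support. If $r=0$, then $\xi=0$ by passing to a quotient. If $r>0$, keep a shortest torsion entry and apply \eqref{split} to the other $r$. By induction, $\xi$ vanishes on the outer terms. So, up to a shift, $\xi$ factors through a map $M[r]\to M'$ with $M,M'$ sheaves. Hence $\xi=0$.
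\end{proof}

\section{Proof of Theorem \ref{BO}}

Let $n=\dim\X$ and $Z=\supp\one$. By \cite{BO}, every triangle autoequivalence of $D^b(\coh\X)$ is a composite of an automorphism of $\X$, a twist by a line bundle and a shift. For $\sigma$ the shift is zero, because $\sigma\one\cong\one$.

Choose a very ample power $H$ of the canonical bundle, with positive or negative exponent. Put $M=\one\otimes H$, which is a $\boxtimes$-power of $L$. By Lemma \ref{serre},
\[
\Phi:=-\boxtimes M\cong g^*(-)\otimes H_+
\]
for an automorphism $g$ and a line bundle $H_+$. A section $s$ of $H$ gives a map $s_\one\colon\one\to M$, with cone $C_s$, and a natural transformation $\theta^s=-\boxtimes s_\one\colon\mathrm{Id}\to\Phi$.

\begin{lemma}\label{support}
We have $Z=\X$ and $-\boxtimes M\cong-\otimes H\cong M\boxtimes-$. Moreover $\supp(Y\boxtimes Y')\subseteq\supp Y\cap\supp Y'$ for all $Y,Y'$.
\end{lemma}

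\begin{proof}
Let $r$ be the number of nonzero cohomology sheaves of $\one$. If $\theta^s$ vanished on all sheaves, then by d\'evissage $\Phi^{r-1}(\theta^s)\circ\dots\circ\theta^s$ would vanish on $\one$. But for general $s$, this composite is an isomorphism near some point of $Z$. So $\theta^s$ is nonzero on some sheaf, hence on a bundle, hence on the skyscraper sheaf of a general point. Thus $g=1$.

A natural transformation $\mathrm{Id}\to-\otimes H_+$ on $\coh\X$ that vanishes on $\OO$ vanishes on skyscraper sheaves, then on bundles, and then on all sheaves. So every $\theta^s$ acts on sheaves, and on cohomology sheaves, as multiplication by a section $s_+$ of $H_+$. By Nakayama's lemma,
\begin{equation}\label{supp}\tag{E4.1.1}
\supp(Y\boxtimes C_s)=\supp Y\cap\{s_+=0\}.
\end{equation}
Taking $Y=\one$ shows that $s$ and $s_+$ have the same zeros on $Z$.

Likewise $M\boxtimes-\cong-\otimes H_-$, and $H_+\otimes H_-\cong H^2$ by Lemma \ref{serre}. If the Picard number is one, then one of $H_\pm$ is ample. If $\boxtimes$ is braided, both are. By symmetry assume that $H_+$ is ample.

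Choose sections $s_0,\dots,s_e$ of $H$ without common zeros on $Z$, where $e=\dim Z$. By \eqref{supp}, $C_{s_0}\boxtimes\dots\boxtimes C_{s_e}=0$. Multiplying on the left by $\OO$ and using \eqref{supp} again, we see that the $e+1$ sections $(s_i)_+$ have no common zeros on $\X$. Since $H_+$ is ample, $e=n$. So $Z=\X$.

The sections $s_+$ generate $H_+$. Evaluating on a cohomology sheaf of $\one$ with full support gives $s_+/t_+=s/t$ as rational functions. Hence $H_+\cong H$, and so $H_-\cong H$.

If $x\notin\supp Y'$, choose sections that vanish at $x$ and have no common zeros on $\supp Y'$. Right multiplication by the product of their cones kills $Y'$, hence $Y\boxtimes Y'$. So $x\notin\supp(Y\boxtimes Y')$ by \eqref{supp}. The other inclusion is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BO}]
(1) For a point $x$, the object $P={}^*\OO\boxtimes\OO_x$ is supported at $x$, and
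\[
\Hom(\one,P[i])\cong\Hom(\OO,\OO_x[i])\quad\text{for all }i.
\]
Hence $\one^\vee\otimes P\cong\OO_x$, where $\vee$ is the usual derived dual. Over the local ring at $x$, the lengths of minimal free complexes add under tensor product. The length for $\OO_x$ is $n$. The length for $P$ is at least $n$, by the Auslander--Buchsbaum formula. So $\one$ is a shifted line bundle near every point, and we may assume $\one=\OO$.

By Serre vanishing and duality, a complex $Y$ is a bundle exactly when $\Hom(H^{-r},Y[i])$ vanishes for $i\ne0$, $r\gg0$ and for $i\ne n$, $r\ll0$. For bundles $V,V'$, Lemma \ref{support} gives
\begin{align*}
\Hom(H^{-r},V^*[i])&\cong\Hom(V\otimes H^{-r},\OO[i]),\\
\Hom(H^{-r},V\boxtimes V'[i])&\cong\Hom(V^*\otimes H^{-r},V'[i]).
\end{align*}
So $V^*$ is a bundle, and then so is $V\boxtimes V'$. Thus ($*$) holds and Lemma \ref{bundles} applies.

(2) In an enhancement, the mapping spaces between bundles are discrete. So (1) gives a monoidal functor from the ordinary category of bundles to the enhancement. It extends to an exact monoidal functor on bounded complexes of bundles, which form the stable envelope of that additive category. The extension kills acyclic complexes. It therefore induces a monoidal triangle functor from $(D^b(\coh\X),\otimes)$ to $(D^b(\coh\X),\boxtimes)$.

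This functor is the identity on bundles, hence on $\mathrm{Ext}^1$ between bundles. Every higher extension between bundles is a Yoneda product of such classes. Since the bundles generate, the functor is an equivalence.
\end{proof}

\section{The dimension function of a Dynkin quiver}\label{sdim}

From now on $Q$ is Dynkin with underlying graph $\Gamma$, and $\otimes$ is a rigid structure on $\T=D^b(\rep Q)$. Until Proposition \ref{small} we assume $h\ge4$.

By \cite{Ha}, the indecomposable objects, or \emph{vertices}, form the mesh category of $\Z\Gamma$. Write them as $(x,n)$, where $x\in\Gamma$, $\one=(o,0)$, and $n$ has the parity of the distance from $x$ to $o$. We call $n$ the \emph{height}. There is an arrow $(y,n-1)\to(x,n)$ whenever $x$ and $y$ are adjacent. We have $\tau(x,n)=(x,n-2)$ and $(x,n)[1]=(\nu x,n+h)$, where $\nu$ is the opposition involution of $\Gamma$.

Every arrow $f\colon Y\to X$ has a \emph{partner} $f^-\colon\tau X\to Y$, and $(f^-)^-=\tau f$. The Auslander--Reiten triangles are
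\[
\tau X\xrightarrow{(f^-)}E_X\xrightarrow{(f)}X\xrightarrow{\eta_X}\tau X[1].
\]
For $X=\one$ we write this triangle as $L\xrightarrow{i}E\xrightarrow{p}\one\xrightarrow{\eta}L[1]$. We use three properties of the mesh category.
\begin{enumerate}
\item[(M1)] Every nonzero map of vertices ending at $X$ extends to a nonzero map $S^{-1}X\to X$, which raises the height by $h-2$.
\item[(M2)] Each $\tau$-orbit generates $\T$ as a thick subcategory.
\item[(M3)] Natural endomorphisms of an autoequivalence are scalars, and an autoequivalence fixing all vertices is isomorphic to the identity.
\end{enumerate}
Here (M1) is Serre duality, and (M2) and the first half of (M3) follow from connectedness. For the second half, note that such an autoequivalence rescales the arrows. Since $\Gamma$ is a tree, we can remove the scalars between two consecutive heights. The mesh relations then allow us to continue in both directions.

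Duality acts by $(x,n)\mapsto(\delta x,-n)$, where $\delta$ is an automorphism of $\Gamma$ fixing $o$. Call the structure \emph{twisted} if $\delta^2\ne1$. This forces $\Gamma=\D_4$, with $o$ the central vertex.

In this section and the next, the structure is untwisted. By (M3) there are unique natural isomorphisms $u\colon\mathrm{Id}\to\sigma$ and $L\otimes-\cong\tau$ that are trivial on $\one$. We treat the second as an identification. Closing up $X$ on the right by means of $u_X$ defines a partial trace
\[
\Tr=\Tr_X\colon\Hom(A\otimes X,B\otimes X)\to\Hom(A,B).
\]
It is cyclic in $X$, since $u$ is natural. Define
\[
d(X)=\Tr_X(\mathrm{id}_X)\in\Bbbk,\qquad\zeta=d(L).
\]
We call $d(X)$ the \emph{quantum dimension}, and call a vertex \emph{negligible} if $d(X)=0$. By the uniqueness of $u$, closing up $\mathrm{id}_X$ on the left gives $d(X^*)$. So $X\mapsto d(X^*)$ is the quantum dimension for the reversed product.

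\begin{lemma}\label{mult}
\begin{enumerate}
\item $d(X\otimes Y)=d(X)d(Y)$.
\item Let $X,Y,Z$ be vertices which, together with their duals, are not negligible. Put $\gamma(X)=d(X)/d(X^*)$. If $Z$ is a summand of $X\otimes Y$, then $\gamma(Z)=\gamma(X)\gamma(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the natural automorphism $\kappa_{X,Y}=u_{X\otimes Y}^{-1}(u_X\otimes u_Y)$. By (M3) it is the identity when $X$ is invertible. Fix $Y$, and let $G$ be the direct summand of $-\otimes Y$ on which $\kappa-1$ is invertible. The functors $\Hom(A,G(-))$ are homological and vanish on all $L^j[r]$. So $G=0$ by (M2), and $\kappa$ is unipotent.

By cyclicity, the trace of an endomorphism of $\bigoplus Z^{m_Z}$ is $\sum d(Z)t_Z$, where $t_Z$ is the ordinary trace of its diagonal block at $Z$. Hence $d(X)d(Y)=\Tr(\kappa)=d(X\otimes Y)$.

For (2), let $e$ be a projection of $X\otimes Y$ onto $Z^{m_Z}$. Closing $Y$ on the right turns $e$ into a scalar $a$ on $X$. Closing $X$ on the left turns it into a scalar $b$ on $Y$. Since $\kappa$ is unipotent,
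\[
a\,d(X)=m_Zd(Z),\qquad b\,d(Y^*)=m_Zd(Z^*),\qquad a\,d(X^*)=b\,d(Y).
\]
These equations give (2).
\end{proof}

\begin{lemma}\label{AR}
For every vertex $X$ we have $\eta\otimes X=(-1)^{\hgt X}d(X)\,\eta_X$. Thus $\tau X\to E\otimes X\to X$ splits if $X$ is negligible, and is an Auslander--Reiten triangle otherwise.
\end{lemma}

\begin{proof}
The space $\Hom(X,\tau X[1])$ is spanned by $\eta_X$, and $\Tr(\eta\otimes X)=d(X)\eta$. So it suffices to show that $\Tr(\eta_X)=-\Tr(\eta_Y)$ for each arrow $f\colon Y\to X$.

Form a triangle $\tau X\xrightarrow{f^-}Y\xrightarrow{a}C\xrightarrow{b}\tau X[1]$. Comparing it with the Auslander--Reiten triangle of $X$ gives $x\colon X\to C$ with $xf=a$ and $bx=\eta_X$. Comparing it with the rotated Auslander--Reiten triangle of $Y$ gives $y\colon C\to\tau Y[1]$ with $ya=\eta_Y$ and $\tau f[1]\circ y=-b$. So $(yx)f=\eta_Y$ and $\tau f[1]\circ(yx)=-\eta_X$. Now use cyclicity.
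\end{proof}

An \emph{$r$-map} from $X$ to $Y$ is a morphism $E^{\otimes r}\otimes X\to Y$. If $\psi$ is an $r$-map, we write $\psi\phi$ for $\psi\circ(E^{\otimes r}\otimes\phi)$. This composition is associative. Every object $X$ carries the $1$-map $z=p\otimes X$, which commutes with $0$-maps. For a $0$-map $f$ we have $\Tr(f\phi)=\Tr(\phi f)$. Also $\Tr_X(z^r)=d(X)p^{\otimes r}$.

For an arrow $f\colon Y\to X$, let $\pi_f\colon E\otimes X\to Y$ be the extension of $(-1)^{\hgt X}f^-$ along $i\otimes X$. It exists by Lemma \ref{AR}, and it is unique because $\Hom(X,Y)=0$.

\begin{lemma}\label{rel}
Let $X$ be a vertex, and let $f,g$ run over the arrows ending at $X$. Then
\begin{align}
\label{R1}\tag{E5.3.1}\textstyle\sum_ff\pi_f&=d(X)z,\\
\label{R2}\tag{E5.3.2}\pi_fg+f^-\pi_{g^-}&=\begin{cases}d(X)z&f=g,\\0&f\ne g.\end{cases}
\end{align}
Moreover $p^{\otimes r}\ne0$ for $r\le h-2$.
\end{lemma}

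\begin{proof}
If $X$ is negligible, \eqref{R1} is the mesh relation. Otherwise identify $E\otimes X$ with $E_X$ so that $z=(f)$. By Lemma \ref{AR}, $\pi_f$ is then $d(X)$ times a projection. This proves \eqref{R1}.

By Lemma \ref{AR}, every radical map into an object factors through its $z$. So every path of length $r$ ending at $\one$ factors through $p^{\otimes r}$, and the last assertion follows from (M1). Since $h\ge4$, (M1) also shows that $gz\ne0$ for every arrow $g$.

Let $f$ and $g$ start at $Y$ and $Y'$. The left side of \eqref{R2} kills $i\otimes Y'$. So it equals $cz$ for some $c\in\Hom(Y',Y)$. Thus it is zero if $f\ne g$, and it is $c_gz$ for a scalar $c_g$ if $f=g$. Multiply on the left by $f$ and sum over $f$. By \eqref{R1} and the mesh relation, $d(X)gz=c_g\,gz$. Hence $c_g=d(X)$.
\end{proof}

\begin{proposition}\label{add}
For every vertex $X$ we have $d(E_X)=d(X)+d(\tau X)$. Consequently $d$ is a ring homomorphism $K_0(\T)\to\Bbbk$. If $s^2=\zeta$, then $d(x,n)=s^{-n}v_x$, where $v$ is an eigenvector of the adjacency matrix of $\Gamma$ with eigenvalue $s+s^{-1}$ and $v_o=1$.
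\end{proposition}

\begin{proof}
Fix an arrow $f$ ending at $X$. Using \eqref{R2} twice and then \eqref{R1}, we get
\[
0=\pi_f\sum_ggg^-=f^-\Big(d(X)z-\sum_g\pi_{g^-}g^-\Big)=\big(d(X)-d(E_X)+d(\tau X)\big)f^-z.
\]
As $f^-z\ne0$, the first assertion follows. The relations in $K_0(\T)$ are generated by the meshes, and $d(\tau X)=\zeta d(X)$ by Lemma \ref{mult}. This gives the rest.
\end{proof}

\section{Negligible objects}

Let $\omega$ be a primitive cube root of unity.

\begin{theorem}\label{neg}
For an untwisted structure with $h\ge4$, one of the following holds.
\begin{enumerate}
\item $\zeta$ is a primitive $h$-th root of unity, and no vertex is negligible.
\item $\Gamma=\D_4$ and $\zeta=-1$. The vector $v$ is $0$ at the center and $1,\omega,\omega^2$ at the leaves.
\end{enumerate}
\end{theorem}

\begin{proof}
The eigenvalues of $\Gamma$ are $2\cos(e\pi/h)$, where $e$ runs over the exponents. So the order $\ell$ of $\zeta$ divides $h$, and $\ell>1$. If $\ell=h$, then $s+s^{-1}$ is, up to sign, a Galois conjugate of the Frobenius--Perron eigenvalue. Then $v$ has no zero entry and (1) holds.

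Assume $\ell<h$. By the list of exponents, we are in one of the cases below. In particular $\Gamma\ne\E_8$.

Case 1: $\Gamma=\A_{h-1}$, or $\Gamma=\D_n$ and $\zeta\ne-1$. Take a sectional path
\[
X_1\xleftarrow{f_1}X_2\xleftarrow{f_2}\cdots\leftarrow X_t,
\]
where $X_1$ lies over the end of a longest leg. In type $\A$, put $t=h$ and $X_t=0$. In type $\D$, put $t=n-1$, let $X_t=Y_+\oplus Y_-$ be the sum of the two fork vertices, and let $f_{t-1}$ consist of the two arrows. Write $\pi_j$ for $\pi_{f_j}$, taken componentwise when $j=t-1$.

Put $d_j=d(X_j)$. Proposition \ref{add} gives $d_j=d_1(1+\zeta+\dots+\zeta^{j-1})$. In type $\D$ we also have $(1+\zeta)d(Y_\pm)=\zeta d_{t-1}$. Hence $d_1\ne0$ in both types, and in type $\D$ we get $d(Y_\pm)=d_t/2$ and $\zeta^t=-1$.

By Lemma \ref{rel}, $f_1\pi_1=d_1z$ and $\pi_jf_j=f_{j+1}\pi_{j+1}-d_1\zeta^jz$. We can therefore define $1$-maps $y_j$ from $X_j$ to itself by the compatible formulas
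\[
y_j=d_1\zeta^jz-(\zeta-1)f_j\pi_j,\qquad y_{j+1}=d_1\zeta^jz-(\zeta-1)\pi_jf_j\qquad(1\le j<t).
\]
Note that $y_1=d_1z$. Take a word in $z$ and $f_j\pi_j$ which contains $f_j\pi_j$. We can move its first $f_j$ to the front, then cyclically to the end, and then past the final factors $z$. So it has the same trace as the corresponding word in $z$ and $\pi_jf_j$. Only the term $z^r$ is left over, and
\[
\Tr(y_{j+1}^r)-\Tr(y_j^r)=(d_1\zeta^j)^r(d_{j+1}-d_j)\,p^{\otimes r}=(d_1\zeta^j)^{r+1}p^{\otimes r}.
\]
Taking $r=\ell-1\le h-2$ and summing, we obtain
\begin{equation}\label{key}\tag{E6.1.1}
\Tr(y_t^{\ell-1})=t\,d_1^\ell\,p^{\otimes(\ell-1)}\ne0.
\end{equation}
In type $\A$ this contradicts $X_t=0$. In type $\D$, Lemma \ref{rel} shows that the diagonal entries of the $2\times2$ matrix $y_t$ are $(d_1+(\zeta-1)d_t/2)z=0$. As $\zeta^t=-1$, the number $\ell-1$ is odd. So $y_t^{\ell-1}$ has zero diagonal, which contradicts \eqref{key}.

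Case 2: $\Gamma=\D_n$ or $\E_7$, and $\zeta=-1$. For an arrow $f\colon Y\to X$, \eqref{R2} gives
\[
\Tr(f\pi_f)+\Tr(f^-\pi_{f^-})=d(X)d(Y)\,p.
\]
The vector $v$ lies in the kernel of the adjacency matrix. For these graphs, the kernel is supported on one class of the bipartition. So the right side is zero. Summing over all arrows from height $-1$ to height $0$ and using \eqref{R1}, we get $\sum_xv_x^2=0$. For $\E_7$ and for $\D_n$ with $n$ odd, the kernel is spanned by a rational vector, so this is impossible.

Let $\Gamma=\D_{2n}$, and let $a,b$ be the entries of $v$ at the fork. The other entries are $0$ or $\pm(a+b)$, and the latter occurs $n-1$ times. So $(n-1)(a+b)^2+a^2+b^2=0$. Hence $ab\ne0$ and
\begin{equation}\label{ab}\tag{E6.1.2}
a/b+b/a=-2+2/n.
\end{equation}
For $n=2$ this gives (2). Assume $n\ge3$.

The kernel $R$ of $1+[L]$ is a two-dimensional direct factor of the ring $K_0(\T)\otimes\mathbb Q$. The map $d$ identifies it with the field $\mathbb Q(a/b)=\mathbb Q(\sqrt{1-2n})$. Suppose $\delta=1$. Then $d(X^*)=d(X)$ for all $X$, so duality fixes $R$. The Euler form then satisfies $\chi(x,x)=\chi(\one,x^2)$ on $R$. This cannot be positive both for $x=1_R$ and for $x=\sqrt{1-2n}$, although the Euler form is positive definite. So $\delta$ interchanges the fork vertices, and $a/b$ is a value of $\gamma$.

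The function $\gamma$ is defined on all non-negligible vertices and is constant on $\tau$-orbits. By Lemma \ref{mult}, its values form a finite multiplicatively closed subset of $\Bbbk^\times$. So $a/b$ is a root of unity. Then \eqref{ab} makes $2/n$ an algebraic integer, a contradiction.

Case 3: $\Gamma=\E_6$ and $\ell=3$. Here $d$ takes values in $\mathbb Q(\omega)$, and $v$ vanishes exactly at the center and the short leaf.

Let $X$ lie over the end of a long leg. Then $\one$ is a summand of $X\otimes X^*$. If $E$ had a negligible summand $N$, then $N\otimes X$ would be a nonzero summand of $E_X$ with $\eta\otimes N\otimes X=0$. This is impossible, because $E_X$ is a non-negligible vertex. Hence $o$ is the end of a long leg.

By knitting, $\Hom(\one,(o,n))\ne0$ only for $n=0,6$, and $\Hom(\one,(\nu o,n))\ne0$ only for $n=4,10$. Put $g=L^{-3}=(o,6)$, so that $g^4\cong\one[2]$. Then $\bigoplus_r\Hom(\one,g^j[r])$ is one-dimensional for $j\equiv0,1\pmod4$ and zero otherwise.

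Thus the objects $S_j=g^j[-j]$ for $j=0,1,2$ form an exceptional sequence, and generate a thick subcategory $\T'$ of type $\A_3$. The Euler form vanishes on $[S_0]+\dots+[S_3]$, so this class is zero. A vertex is determined up to shift by its class, so $S_3\in\T'$. Hence $\T'$ is generated by the group $G=\{g^j[r]\}$, and it is closed under $\otimes$. It is closed under duals because $\T'={}^\perp(G^\perp)=({}^\perp G)^\perp$. By Case 1 applied to $\T'$, the function $d$ takes a value $\pm\sqrt{-1}$. This is not in $\mathbb Q(\omega)$.
\end{proof}

\section{Uniqueness in the Dynkin case}

Call a structure \emph{primitive} if it is as in Theorem \ref{neg}(1). Then $E\otimes X\cong E_X\cong X\otimes E$ for every vertex $X$. Every vertex is a summand of a tensor word in $E$ and $L^{\pm1}$, and heights add under $\otimes$.

\begin{lemma}\label{PF}
If there is a primitive structure, then $\Gamma$ is $\A_n$, $\D_{2n}$, $\E_6$ or $\E_8$, and $o$ is the end of a longest leg.
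\end{lemma}

\begin{proof}
Let $w$ be the Frobenius--Perron eigenvector of $\Gamma$ with $w_o=1$, regarded as a function on objects that is additive on direct sums. The function $Y\mapsto w(Y\otimes X)$ is an eigenvector for the same eigenvalue. So $w$ is multiplicative. Since $\one$ is a summand of $X\otimes X^*$ and $w(X^*)=w(X)$, we get $w(X)\ge1$ for every vertex $X$. So $o$ has minimal weight, which locates it. It follows also that $w(X)^2$ is either $1$ or at least $2$.

For $\E_7$, the end of the leg of length two has weight $\sin40^\circ/\sin30^\circ$. This lies strictly between $1$ and $\sqrt2$, so $\E_7$ is excluded.

For $\D_n$ we have $\one[1]\cong L^{-h/2}$. So $X[1]\cong\tau^{-h/2}X$ for all $X$, that is, $\nu=1$. Hence $n$ is even.
\end{proof}

\begin{remark}
For a primitive structure and a vertex $X$ of height zero, the Frobenius--Perron dimension of \cite[Definition 1.3]{ZZ} is $\fpd(X)=w(X)$. Indeed, the adjacency matrix of a brick set is block triangular with respect to height. Each diagonal block is a principal submatrix of the matrix for the brick set of all vertices of one height. That matrix has the positive eigenvector $w$, with eigenvalue $w(X)$.
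\end{remark}

Every automorphism of $\Z\Gamma$ is induced by a triangle autoequivalence. So, when comparing two structures, we may move the unit by such an automorphism.

\begin{lemma}\label{compare}
Consider two structures with the same unit, and a set of objects, called letters, such that every vertex is a summand of a tensor word in the letters. Suppose that, for each letter $A$, the two functors $A\otimes-$ are identified by a natural isomorphism. Suppose also that, for all words $W,W'$, the morphisms $W\to W'$ induce the same space of natural transformations $W\otimes-\to W'\otimes-$ for both structures. Then the structures are equivalent.
\end{lemma}

\begin{proof}
The functor $X\mapsto X\otimes-$ is faithful and monoidal. So the two monoidal categories of words are equivalent. Adjoining sums and summands gives a monoidal equivalence $\T\to\T$. By (M3), it is isomorphic to a triangle autoequivalence.
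\end{proof}

\begin{proposition}\label{unique}
Two primitive structures with the same $\zeta$ are equivalent.
\end{proposition}

\begin{proof}
By Lemma \ref{PF} we may assume that the units agree. The eigenvalue $s+s^{-1}$ is simple, so the functions $d$ agree. We take $E$ and $L^{\pm1}$ as letters.

The maps $\pi_f$ identify $E\otimes X$ with $E_X$. Under this identification, \eqref{R1} expresses $p\otimes X$ in terms of $d$, and \eqref{R2} does the same for $E\otimes g$, for every arrow $g$. So the two functors $E\otimes-$ are identified compatibly with $p\otimes-$. Both functors $L\otimes-$ are $\tau$.

Let $W,W'$ be words. If $\hgt W>\hgt W'$, then $\Hom(W,W')=0$. If $\hgt W<\hgt W'$, then every map $W\to W'$ factors through $p\otimes W'$. By induction it remains to treat words of equal height. We claim that then \emph{every} natural transformation $\theta\colon W\otimes-\to W'\otimes-$ comes from a morphism.

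Subtracting $\theta_\one\otimes-$, we may assume $\theta_\one=0$. If $\theta_X=0$ for a vertex $X$, then $\theta_{X\otimes E}$ is killed by $W'\otimes X\otimes p$. The latter is a sum of minimal right almost split maps. All summands of the source and target of $\theta_{X\otimes E}$ have the same height, so $\theta_{X\otimes E}=0$. Dually, $\theta_{X\otimes L}=0$ implies $\theta_{X\otimes E}=0$. Thus vanishing propagates along arrows in both directions, and $\theta=0$. Now apply Lemma \ref{compare}.
\end{proof}

\begin{proposition}\label{D4}
In type $\D_4$ there is, up to equivalence, at most one structure as in Theorem \ref{neg}(2) and at most one twisted structure.
\end{proposition}

\begin{proof}
Call a vertex of $\Z\Gamma$ central or a leaf according to its image in $\Gamma$.

Case 1: the structure is as in Theorem \ref{neg}(2). After a graph automorphism, $o$ and $d$ are fixed. Put $F=E\otimes-$; it kills no nonzero object. For a leaf $Y$, the object $E\otimes Y\otimes Y^*$ is indecomposable, so $Y\otimes Y^*\cong\one$. The leaves therefore form a group in which $\langle L\rangle$ is central of index three. So $Y\otimes-$ sends $\one$ to $Y$ and acts on the legs by an even permutation. By (M3), this determines the functor.

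For central $X$ we have $FX=X\oplus\tau X$ canonically. Naturality of $p\otimes-$ and \eqref{R2} again determine $F$ on arrows. So $F$, $p\otimes-$ and $i\otimes-$ depend only on $d$. For an arrow $f\colon Y\to X$ we have $FY\cong\tau X$, and the two components of $Ff$ are nonzero multiples of $ff^-$ and $\mathrm{id}_{\tau X}$. The three maps $ff^-$ are pairwise linearly independent. Naturality along these three arrows forces every natural endomorphism of $F$ to be a scalar. A natural map $F\to\tau F$ vanishes on leaves for reasons of height, and then on central vertices by the form of $Ff$.

Take $E$ and the leaves as letters. Every word is decomposed into vertices by means of isomorphisms between invertible words, isomorphisms $Y\otimes E\cong L^j\otimes E\cong E\otimes Y$, and a splitting of $L\otimes E\to E\otimes E\to E$. By the previous paragraph, the natural transformations induced by these isomorphisms are unique up to scalars, and the induced splitting is unique. The arrows are, up to these isomorphisms, the maps $Y\otimes p$ and $Y\otimes i$. So Lemma \ref{compare} applies.

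Case 2: the structure is twisted. The unit is central, and after a graph automorphism the $3$-cycle $\sigma$ is fixed. Write $E=A_1\oplus A_2\oplus A_3$ and $p=(p_1,p_2,p_3)$. For a leaf $Y$, the map $\eta\otimes Y$ lies in $\Hom(Y,S\sigma^{-1}Y)=0$. So $E\otimes Y\cong Y\oplus\tau\sigma^{-1}Y$, and likewise $Y\otimes E\cong Y\oplus\tau\sigma Y$.

Some $p_j\otimes A_k$ is a split epimorphism. Then $p_k$ factors through $p_j$, so $j=k$. The object $A_k\otimes A_k$ is a summand of both $E\otimes A_k$ and $A_k\otimes E$, so it is $A_k$. Hence $p_k\otimes A_k$ is invertible, and by symmetry so is $A_k\otimes p_k$.

Thus $A_k\otimes-$ is the coreflection onto its essential image, with counit $p_k\otimes-$. By (M2), this image is the thick subcategory generated by the objects $A_k\otimes L^j\cong(\tau\sigma)^jA_k$. So the functor and its counit depend only on $\sigma$. Consecutive generators are joined by nonzero maps, so the subcategory is the derived category of a connected Dynkin quiver with at least one arrow. Hence the natural endomorphisms of $A_k\otimes-$ are scalars.

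Take $L^{\pm1}$ and the $A_k$ as letters. For $j\ne k$, the object $A_j\otimes A_k$ is a summand of $L\otimes A_k$. So every word is zero or isomorphic to some $L^j$ or $L^j\otimes A_k$, and isomorphisms between the corresponding functors are unique up to scalars. The arrows are the maps $L^j\otimes p_k$ and $L^j\otimes p_k^*$. The transformation $p_k^*\otimes-$ is determined by $p_k\otimes-$ through adjunction, up to a scalar. So Lemma \ref{compare} applies again.
\end{proof}

\begin{proposition}\label{small}
Type $\A_1$ has exactly one rigid structure and type $\A_2$ has exactly three. In each type, one of them is symmetric.
\end{proposition}

\begin{proof}
In both types every vertex has the form $L^j[r]$. So the vertices form an infinite cyclic group $\langle g\rangle$ under $\otimes$. Since $H^3(\Z,\Bbbk^\times)=0$, we may assume that the structure is strict on the objects $g^n$. In type $\A_1$ we get graded vector spaces.

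In type $\A_2$, choose $g$ so that there is an arrow $q\colon\one\to g$, and put $q_n=q\otimes g^n$. The monoidal category is determined by the scalar $c$ with $g\otimes q=c\,q_1$. This scalar is an invariant. Identify $[1]$ with $g^3\otimes-$. By naturality, the suspension isomorphism in the first variable is then the identity.

There is a unique scalar $t$ such that $(q_0,q_1,tq_2)$ is a distinguished triangle. Applying $-\otimes g$ gives $(q_1,q_2,tq_3)$, while rotating gives $(q_1,tq_2,-c^3q_3)$. So $c^3=-1$.

Conversely, let $c^3=-1$. The rule $g\otimes q=c\,q_1$ defines a strict rigid monoidal structure. Every distinguished triangle is a sum of split triangles and rotations of the one above, so $-\otimes g^n$ is exact. For $g^n\otimes-$, take the scalar $(-1)^n$ as suspension isomorphism. The equation $c^3=-1$ gives both naturality and exactness, and Definition \ref{def}(b) holds as $(-1)^3=-1$. For $c=-1$, the Koszul sign rule is a symmetry.
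\end{proof}

\section{Examples}

\begin{example}\label{exADE}
Let $\Gamma$ be $\A_n$, $\D_{2n}$, $\E_6$ or $\E_8$, with $h\ge4$. Let $\mathcal B$ be the braided fusion category of $\mathfrak{sl}_2$ at level $h-2$, with simple objects $V_0,\dots,V_{h-2}$. By \cite[Theorem 6.1]{KO}, there is a commutative algebra in $\mathcal B$ whose modules form a fusion category $\mathcal F$ in which tensoring with $V=V_1$ has graph $\Gamma$. The free module functor lifts to a braided functor from $\mathcal B$ to the center of $\mathcal F$. These data are defined over $\overline{\mathbb Q}$, hence over $\Bbbk$.

The bipartition of $\Gamma$ grades $\mathcal F$ by $\Z/2$. Put $\mathcal C=\bigoplus_{n\in\Z}\mathcal F_{n\bmod2}$, with $V$ in degree one. Multiply the half-braiding of $V$ by $t^n$ on objects of degree $n$. Choose $t$ so that the braiding of $V\otimes V=V_0\oplus V_2$ becomes $-1$ on $V_2$. Then $V_2$ is primitive in the tensor algebra $T(V)$, and
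\[
\Lambda=T(V)/(V_2)=\one\oplus V\oplus V_0
\]
is a graded Hopf algebra in the center of $\mathcal C$. Its degree three part vanishes by the Temperley--Lieb relations, as $(\dim V)^2\ne1$.

The $\Lambda$-modules in $\mathcal C$ form a rigid abelian monoidal category with enough projectives. Projectives and injectives coincide, so the stable category has a rigid structure.

For a simple $X$ of degree $n$, the projective $\Lambda\otimes X$ has layers $X$, $V\otimes X$ and $X$ in degrees $n$, $n+1$ and $n+2$. Hence the Nakayama functor is a shift of degree by two. The projectives with tops in degrees $0$ and $1$ have endomorphism algebra $\Bbbk Q'$, for a bipartite orientation $Q'$ of $\Gamma$. There are no maps between non-adjacent Nakayama translates of this family. So the projectives form the repetitive category of $\Bbbk Q'$. By Happel's theorem \cite[II.4.9]{Ha}, the stable category is triangle equivalent to $D^b(\rep Q')\cong D^b(\rep Q)$.

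This structure is primitive. For $\Gamma\ne\D_4$ this follows from Theorem \ref{neg}. In the two other cases for $\D_4$, the proof of Proposition \ref{D4} shows that every vertex $X$ with $\eta\otimes X\ne0$ is invertible. But $V$ is not invertible, and $\eta\otimes V\ne0$ because $\one$ is a summand of $V\otimes V^*$.
\end{example}

\begin{example}\label{exD4}
Let $A=\Bbbk\A_2$. The algebra $A\otimes A\cong A\otimes A^{op}$ is the commutative square, which is derived equivalent to $\Bbbk\D_4$.
\begin{enumerate}
\item The product $\otimes^L_A$ is a rigid structure on the bounded derived category of $A$-bimodules. It has two nonzero objects whose product is zero. By Theorem \ref{neg} and Lemma \ref{AR}, no untwisted structure has such objects. So this structure is twisted.
\item Let $\T_\omega$ be the stable category of $\Z$-graded $\Bbbk[x]/(x^3)$-modules, where $x$ acts on a tensor product as $x\otimes1+\omega^{\deg}\otimes x$. It has type $\A_2$. It is a Verdier quotient of the derived category of a pivotal tensor category, so it has a pivotal stable enhancement. Its object $L$ is a degree shift of $\one$, of quantum dimension $\omega^{\pm1}$.

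The tensor product over $\Bbbk$ of the enhancements of $\T_\omega$ and $\T_{\omega^{-1}}$ (see \cite[Section 4.8]{Lu}) is generated by invertible objects. So it gives a rigid structure of type $\D_4$, which is pivotal and hence untwisted. Its Serre functor is the product of the two Serre functors. Hence $\zeta=\omega\,\omega^{-1}d(\one[1])=-1$, and the structure is as in Theorem \ref{neg}(2).
\end{enumerate}
\end{example}

\section{Proofs of Theorems \ref{main} and \ref{desc}}

\begin{proof}[Proof of Theorems \ref{main} and \ref{desc}]
Wild quivers are excluded by Theorem \ref{wild}. For a Euclidean quiver, the derived tensor product on the weighted projective line is rigid, since every object is a bounded complex of bundles. It is the only rigid structure by Theorem \ref{tame}. Types $\A_1$ and $\A_2$ are covered by Proposition \ref{small}.

Let $Q$ be Dynkin with $h\ge4$. By Theorem \ref{neg}, every structure is primitive unless $\Gamma=\D_4$. In that type there are exactly two further structures, by Proposition \ref{D4} and Example \ref{exD4}.

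By Lemma \ref{PF} and Example \ref{exADE}, a primitive structure exists exactly in types $\A_n$, $\D_{2n}$, $\E_6$ and $\E_8$. The scalar $\zeta$ is an invariant, and it is complete by Proposition \ref{unique}. The category $\T$ is defined over $\mathbb Q$, so we may conjugate a structure by any automorphism of $\Bbbk$. Hence all $\varphi(h)$ primitive roots of unity occur. The values $h=n+1$, $4n-2$, $12$ and $30$ give the table.
\end{proof}

\begin{proof}[Proof of Corollary \ref{braid}]
(c) $\Longrightarrow$ (a): Use the tensor product of sheaves and Proposition \ref{small}.

(a) $\Longrightarrow$ (b): A symmetry is a braiding.

(b) $\Longrightarrow$ (c): By Theorem \ref{wild}, it suffices to exclude Dynkin quivers with $h\ge4$. A braiding gives $\tau\sigma\cong\tau\sigma^{-1}$, so the structure is untwisted. It also identifies $E\otimes-$ with $-\otimes E$, compatibly with $i$ and $p$. Applying Lemma \ref{AR} to the product and to its reverse, we get $d(X)=d(X^*)$ for every vertex $X$. For a primitive structure this fails at $X=L$. In the case of Theorem \ref{neg}(2), it fails at an invertible vertex of quantum dimension $\omega$.
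\end{proof}

\end{document}
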